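\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\bfb}{\mathbf b}
\newcommand{\one}{\mathbf 1_{\{\gamma>1\}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[Barron Maximal Regularity by a Single Contraction]{Maximal Regularity in Anisotropic Spectral Barron Spaces: A Proof by a Single Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the maximal-regularity theorem of Choi, Lim, Seo, Sim, and Song for fractional parabolic equations with drift and potential in anisotropic spectral Barron spaces.
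We measure frequencies in units of the damping parameter.
In the resulting equivalent norm, the lower-order terms are a small perturbation at every regularity level, so one contraction gives existence, uniqueness, and the estimate.
The semigroup is extended to negative times by dilating a fixed Schwartz function, and the norm of the extension is computed by a change of variables.
No reflection, interpolation, regularity bootstrap, or method of continuity is needed.
The proof covers all parameters of the original theorem and makes explicit how the dimension-independent constant depends on the time horizon and the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and analytic motivation}

Let $d\geq1$ and $T,\gamma>0$, and consider the Cauchy problem
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_tv=\Delta^{\gamma/2}v+(\bfb\cdot\nabla v)\one+cv+f&\text{in }(0,T)\times\R^d,\\
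v(0,\cdot)=v_0&\text{in }\R^d,
\end{cases}
\end{equation}
where $\Delta^{\gamma/2}$ is the spatial Fourier multiplier with symbol $-|\xi|^\gamma$.
Choi, Lim, Seo, Sim, and Song \cite[Theorem~1.3]{CLSSS} proved that, in weighted space--time Fourier $L^1$ norms, $v$ is smoother than $f$ by one time derivative and $\gamma$ space derivatives.
Their constant does not depend on $d$.
Norms of this kind control approximation by shallow neural networks \cite{Barron}, and the theorem underlies the network and PINN bounds for \eqref{eq:pde} in \cite{CLSSS}.

A natural approach is to set $u=\e^{-\lambda t}v$ and absorb the lower-order terms by taking $\lambda$ large.
The obstacle is the initial layer.
The solution of $u'+\lambda u=1$, $u(0)=0$, contains the term $\lambda^{-1}\e^{-\lambda t}$, whose derivative of order $k+1$ at $t=0$ has size $\lambda^k$.
Thus damping makes a fixed norm of high order worse.
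Accordingly, the damped estimate \cite[Theorem~4.4]{CLSSS} at regularity $s$ carries a factor $1+\lambda^{s/\gamma}$, and that paper absorbs at $s=0$ and then bootstraps.
We remove this factor by using a norm that is adapted to the time scale $\lambda^{-1}$ of the layer.

\subsection{Main results}

We write $\widehat u(\zeta)=\int_{\R^N}\e^{-\ii y\cdot\zeta}u(y)\dd y$ for the Fourier transform in all variables of $u$, extended to tempered distributions.
For $\alpha,\beta\geq0$, the spaces $\cB^\beta(\R^d)$ and $\cB^{\alpha,\beta}(\R^{d+1})$ consist of the tempered distributions with locally integrable Fourier transform for which, respectively,
\[
\|g\|_{\cB^\beta(\R^d)}:=\int(1+|\xi|^\beta)|\widehat g|\dd\xi,
\qquad
\|U\|_{\cB^{\alpha,\beta}(\R^{d+1})}:=\iint(1+|\tau|^\alpha+|\xi|^\beta)|\widehat U|\dd\tau\dd\xi
\]
are finite.
Restricting the latter space to $D_T:=[0,T]\times\R^d$ gives $\cB^{\alpha,\beta}(T)$, normed by the infimum over all extensions.

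For a parameter $\lambda\geq1$, put
\[
m(\xi):=\lambda+|\xi|^\gamma,
\qquad
w(\tau,\xi):=\frac{m(\xi)+|\tau|}{\lambda}=1+\frac{|\tau|+|\xi|^\gamma}{\lambda},
\]
and for $r\geq0$ define
\begin{equation}\label{eq:norms}
\|U\|_r:=\iint w(\tau,\xi)^r|\widehat U(\tau,\xi)|\dd\tau\dd\xi,
\qquad
[g]_r:=\int w(0,\xi)^r|\widehat g(\xi)|\dd\xi .
\end{equation}
For a Schwartz function $\phi$ on $\R$, let $K_r(\phi):=\int_\R(1+|\sigma|)^r|\widehat\phi(\sigma)|\dd\sigma$.
Finally, fix a smooth function $\chi$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$, and set
\[
h(t):=\chi(t)\e^{-t}.
\]
This is a Schwartz function that agrees with $\e^{-t}$ for $t\geq0$.

We first state the identity that takes the place of the Vandermonde reflection estimate of \cite{CLSSS}.

\begin{prop}[Extension identity]\label{prop:ext}
Let $r\geq0$ and $g\in\cB^{\gamma r}(\R^d)$, and define $Eg$ by
\[
\widehat{Eg}(\tau,\xi):=\frac1{m(\xi)}\,\widehat h\Bigl(\frac{\tau}{m(\xi)}\Bigr)\widehat g(\xi).
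\]
Then $\|Eg\|_r=K_r(h)[g]_r$, and $Eg(t,\cdot)=\e^{t(\Delta^{\gamma/2}-\lambda)}g$ for all $t\geq0$.
\end{prop}

The next statement is \cite[Theorem~1.3]{CLSSS} with an explicit constant.

\begin{thm}[Maximal regularity]\label{thm:main}
Let $d\geq1$, $T,\gamma>0$, and $s\geq0$.
Given $v_0\in\cB^{\gamma+s}(\R^d)$ and $b_1,\dots,b_d,c,f\in\cB^{s/\gamma,s}(T)$, write
\[
\|\bfb\|:=\Bigl(\sum_{k=1}^d\|b_k\|_{\cB^{s/\gamma,s}(T)}^2\Bigr)^{1/2},
\qquad
\|c\|:=\|c\|_{\cB^{s/\gamma,s}(T)}.
\]
Then exactly one $v\in\cB^{1+s/\gamma,\gamma+s}(T)$ solves \eqref{eq:pde}.
There are constants $C,\kappa\geq1$, depending only on $s$ and $\gamma$, such that
\begin{equation}\label{eq:main}
\|v\|_{\cB^{1+s/\gamma,\gamma+s}(T)}
\leq C\lambda^{1+s/\gamma}\e^{\lambda T}
\Bigl(\|v_0\|_{\cB^{\gamma+s}(\R^d)}+\|f\|_{\cB^{s/\gamma,s}(T)}\Bigr),
\end{equation}
where
\begin{equation}\label{eq:lambda}
\lambda:=
\begin{cases}
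\kappa\bigl(1+\|c\|+\|\bfb\|^{\gamma/(\gamma-1)}\bigr),&\gamma>1,\\
\kappa\bigl(1+\|c\|\bigr),&\gamma\leq1.
\end{cases}
\end{equation}
In particular, $(v_0,f)\mapsto v$ is a bounded linear map.
\end{thm}

The constant in \eqref{eq:main} is nondecreasing in $\|\bfb\|$ and $\|c\|$.
Hence bounds $\|\bfb\|\leq M_b$ and $\|c\|\leq M_c$, however large, give one constant for all dimensions.

\subsection{Relation to previous work}

\subsubsection{\textbf{The original proof.}}
The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{CLSSS}.
It extends the semigroup by reflections that match finitely many derivatives, and obtains Fourier decay from the resulting cancellations.
It then treats the damped and undamped principal equations in turn, and adds the lower-order terms by interpolation, a bootstrap, a separate base estimate, and the method of continuity.

We keep several ideas from that paper: exponential damping, extension of the semigroup one frequency at a time, the splitting into a whole-space solution and a homogeneous correction, and uniqueness for the principal equation through an ODE.
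Our trace and multiplication estimates, including the $\ell^2$ treatment of the drift, are versions of its Remark~2.1, Proposition~2.6, and Lemma~4.1.
Everything we use is proved below.
Our contribution is to make these steps uniform in $\lambda$ through the choice of $w$ and $h$, after which the remaining steps of the original proof are unnecessary.
The counterexample and the sampling arguments of \cite{CLSSS} are separate results and are not revisited.

\subsubsection{\textbf{Parameter-dependent norms and trace liftings.}}
The devices we bring in are classical.
Norms depending on a large parameter go back to Agranovich and Vishik \cite{AV}, and the use of an exponential weight to get a contraction on a whole time interval goes back to Bielecki \cite{Bielecki}.
Multiplication estimates for weighted Fourier--Lebesgue norms can be found in H\"ormander \cite[Section~10.1]{Hormander}.
Dilating a fixed profile according to the spatial frequency is a standard way to invert a trace operator; see, for example, \cite[Lemma~4.5]{Lindemulder}.
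Our profile is chosen so that the lifting also solves the homogeneous equation for $t\geq0$.

\subsubsection{\textbf{Other equations in spectral Barron spaces.}}
Chen, Lu, Lu, and Zhou \cite{CLLZ} treat static Schr\"odinger equations by Fredholm theory, and Feng and Lu \cite{FL} treat static Hamilton--Jacobi--Bellman equations with a large discount factor.
Choulli, Lu, and Takase \cite{CLT} and Ji and Wang \cite{JW} study parabolic equations, including ones with variable leading coefficients.
They work with functions of time valued in a spatial Barron space, rather than with the joint space--time norm of Theorem~\ref{thm:main}.

\subsection{Proof strategy}

In the norms \eqref{eq:norms}, the damped principal equation with zero initial value has a solution operator of norm $O(\lambda^{-1})$, with the full gain of regularity.
In the opposite direction, the potential term has norm $O(\|c\|)$ and the drift term has norm $O(\lambda^{1/\gamma}\|\bfb\|)$.
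Since a drift occurs only for $\gamma>1$, the composition is a contraction for large $\lambda$.
We iterate on functions defined on all of $\R^{d+1}$ and restrict to $D_T$ at the end.

\subsection{Organization}

Section~\ref{sec:norms} proves the multiplication estimates, Section~\ref{sec:ext} proves Proposition~\ref{prop:ext}, and Section~\ref{sec:reg} proves Theorem~\ref{thm:main}.

\section{Parameter-Dependent Fourier--Barron Norms and Multiplication Estimates}\label{sec:norms}

Set $a:=s/\gamma$ and $X^r:=\cB^{r,\gamma r}(\R^{d+1})$.
The symbol $\lesssim$ hides a constant depending only on $s$ and $\gamma$, and never on $\lambda$, $T$, or $d$.
The parameter $\lambda\geq1$ is arbitrary until Subsection~\ref{sub:full}.

\subsection{Norm equivalence and traces}

With $M:=\max\{1,|\tau|,|\xi|^\gamma\}$ we have $M/\lambda\leq w\leq3M$, so
\begin{equation}\label{eq:equiv}
\|U\|_r\leq3^r\|U\|_{X^r},
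\qquad
[g]_r\leq3^r\|g\|_{\cB^{\gamma r}(\R^d)},
\qquad
\|U\|_{X^r}\leq3\lambda^r\|U\|_r .
\end{equation}
The space $(X^r,\|\cdot\|_r)$ is isometric to a weighted $L^1$ space and is therefore complete.
By Fourier inversion, each $U\in X^r$ is continuous with $\sup|U|\leq\|U\|_r$, and the Fourier transform of $U(t,\cdot)$ is
\[
\widetilde U(t,\xi):=\frac1{2\pi}\int_\R\e^{\ii t\tau}\widehat U(\tau,\xi)\dd\tau .
\]
Since $w(0,\xi)\leq w(\tau,\xi)$, it follows that
\begin{equation}\label{eq:trace}
[U(t,\cdot)]_r\leq\|U\|_r\qquad(t\in\R).
\end{equation}

For $U\in X^{a+1}$, the functions $\partial_tU$, $\Delta^{\gamma/2}U$, and, if $\gamma>1$, $\nabla U$ have integrable Fourier transforms and hence are continuous.
Their values for $0<t<T$ depend only on $U|_{D_T}$.
So for $v\in\cB^{1+a,\gamma+s}(T)$ equation \eqref{eq:pde} has a pointwise meaning, which coincides with the distributional one.

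\subsection{Products and lower-order terms}

\begin{lem}\label{lem:mult}
\leavevmode
\begin{enumerate}
\item[(i)] If $G,U\in X^a$, then $\|GU\|_a\leq2^s\|G\|_a\|U\|_a$.
\item[(ii)] If $r\geq0$, $U\in X^r$, $t_0\in\R$, and $\phi$ is a Schwartz function on $\R$, then
\[
\|\phi(\lambda(t-t_0))\,U\|_r\leq K_r(\phi)\|U\|_r .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) From $|\xi+\xi'|^\gamma\leq2^\gamma(|\xi|^\gamma+|\xi'|^\gamma)$ we get $w(\zeta+\zeta')^a\leq2^sw(\zeta)^aw(\zeta')^a$ for $\zeta,\zeta'\in\R^{d+1}$.
Combine this with $|\widehat{GU}|\leq|\widehat G|*|\widehat U|$ and Tonelli's theorem.

(ii) The Fourier transform of the product is bounded in modulus by $\int|\widehat\phi(\sigma)||\widehat U(\tau-\lambda\sigma,\xi)|\dd\sigma$.
Integrate against $w^r$ and use $w(\tau+\lambda\sigma,\xi)\leq(1+|\sigma|)w(\tau,\xi)$.
\end{proof}

Extend each of $b_1,\dots,b_d,c,f$ to an element of $X^a$, denoted by the same letter, whose $X^a$-norm is at most twice its norm in $\cB^{a,s}(T)$.
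Define
\[
LU:=(\bfb\cdot\nabla U)\one+cU .
\]

\begin{lem}\label{lem:lower}
For $U\in X^{a+1}$, we have $\|LU\|_a\lesssim\bigl(\|c\|+\lambda^{1/\gamma}\|\bfb\|\one\bigr)\|U\|_{a+1}$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:mult}(i), \eqref{eq:equiv}, and $w\geq1$ give $\|cU\|_a\lesssim\|c\|\|U\|_{a+1}$.
If $\gamma>1$, then $|\xi|\leq(\lambda w)^{1/\gamma}\leq\lambda^{1/\gamma}w$.
Applying Lemma~\ref{lem:mult}(i) and \eqref{eq:equiv} to each $b_k\partial_{x_k}U$, and then the Cauchy--Schwarz inequality in $k$, we obtain
\begin{align*}
\|\bfb\cdot\nabla U\|_a
&\lesssim\iint\Bigl(\sum_{k=1}^d\|b_k\|_{\cB^{a,s}(T)}|\xi_k|\Bigr)w^a|\widehat U|\dd\tau\dd\xi\\
&\leq\|\bfb\|\iint|\xi|\,w^a|\widehat U|\dd\tau\dd\xi
\leq\lambda^{1/\gamma}\|\bfb\|\|U\|_{a+1}.\qedhere
\end{align*}
\end{proof}

\section{A Schwartz Extension of the Damped Semigroup}\label{sec:ext}

The weight and the extension have the same scaling in $\tau$, which is all that the proof uses.

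\begin{proof}[Proof of Proposition~\ref{prop:ext}]
Substitute $\tau=m(\xi)\sigma$.
Since $w(m(\xi)\sigma,\xi)=(1+|\sigma|)w(0,\xi)$,
\[
\|Eg\|_r=\iint(1+|\sigma|)^r|\widehat h(\sigma)|\;w(0,\xi)^r|\widehat g(\xi)|\dd\sigma\dd\xi=K_r(h)[g]_r .
\]
The same substitution gives $\widetilde{Eg}(t,\xi)=h(t\,m(\xi))\widehat g(\xi)$, which equals $\e^{-t\,m(\xi)}\widehat g(\xi)$ for $t\geq0$.
\end{proof}

\section{Maximal Regularity by a Single Contraction}\label{sec:reg}

\subsection{The damped principal equation}

Let $P:=\partial_t-\Delta^{\gamma/2}+\lambda$, whose symbol is $m(\xi)+\ii\tau$.
For $F\in X^a$ and $g\in\cB^{\gamma+s}(\R^d)$, define
\[
\widehat{RF}:=\frac{\widehat F}{m+\ii\tau},
\qquad
S(g,F):=RF+E\bigl(g-(RF)(0,\cdot)\bigr).
\]

\begin{lem}\label{lem:principal}
The linear map $S$ takes values in $X^{a+1}$, and
\begin{equation}\label{eq:S}
\|S(g,F)\|_{a+1}\lesssim[g]_{a+1}+\lambda^{-1}\|F\|_a .
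\end{equation}
Moreover, a function $U\in X^{a+1}$ satisfies
\begin{equation}\label{eq:principal}
PU=F\quad\text{in }(0,T)\times\R^d,\qquad U(0,\cdot)=g,
\end{equation}
if and only if $U=S(g,F)$ on $D_T$.
\end{lem}

\begin{proof}
Because $\lambda w=m+|\tau|\leq2|m+\ii\tau|$, we have $\|RF\|_{a+1}\leq2\lambda^{-1}\|F\|_a$.
By Proposition~\ref{prop:ext} and \eqref{eq:trace},
\[
\|S(g,F)\|_{a+1}\leq\|RF\|_{a+1}+K_{a+1}(h)\bigl([g]_{a+1}+\|RF\|_{a+1}\bigr),
\]
which gives \eqref{eq:S}.
We have $PRF=F$, while the second term of $S(g,F)$ is annihilated by $P$ for $t>0$ and has initial value $g-(RF)(0,\cdot)$.
Hence $S(g,F)$ satisfies \eqref{eq:principal}, and so does every $U\in X^{a+1}$ that agrees with it on $D_T$.

Conversely, suppose $U$ satisfies \eqref{eq:principal}, and put $Q:=U-S(g,F)$.
For almost every $\xi$, the function $(1+|\tau|)\widehat Q(\tau,\xi)$ is integrable in $\tau$, so $\widetilde Q(\cdot,\xi)$ is $C^1$ and $(\partial_t+m)\widetilde Q=\widetilde{PQ}$.
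Outside a single null set of $\xi$ we therefore have $\widetilde Q(0,\xi)=0$ and $(\partial_t+m)\widetilde Q(t,\xi)=0$ for all rational $t\in(0,T)$.
By continuity the ODE holds on $[0,T]$.
Its solution is zero, so $Q=0$ on $D_T$.
\end{proof}

\subsection{The full equation}\label{sub:full}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $F:=h(\lambda t)f$, so that $F=\e^{-\lambda t}f$ on $D_T$.
By Lemma~\ref{lem:mult}(ii) and \eqref{eq:equiv}, $\|F\|_a\lesssim\|f\|_{\cB^{a,s}(T)}$.
Define
\[
\Gamma:X^{a+1}\to X^{a+1},\qquad\Gamma U:=S(v_0,F+LU).
\]
For $U\in X^{a+1}$, the function $\e^{\lambda t}U$ solves \eqref{eq:pde} exactly when $PU=F+LU$ in $(0,T)\times\R^d$ and $U(0,\cdot)=v_0$.
Thus, by Lemma~\ref{lem:principal},
\begin{equation}\label{eq:iff}
\e^{\lambda t}U\big|_{D_T}\text{ solves \eqref{eq:pde}}
\quad\Longleftrightarrow\quad
\Gamma U=U\text{ on }D_T .
\end{equation}

\medskip
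\noindent\textbf{Step 1. Contraction.}
Since $\Gamma U-\Gamma U'=S(0,L(U-U'))$, estimate \eqref{eq:S} and Lemma~\ref{lem:lower} yield
\[
\|\Gamma U-\Gamma U'\|_{a+1}
\lesssim\Bigl(\lambda^{-1}\|c\|+\lambda^{1/\gamma-1}\|\bfb\|\one\Bigr)\|U-U'\|_{a+1}.
\]
For $\lambda$ as in \eqref{eq:lambda}, the factor in parentheses is at most $\kappa^{-1}+\kappa^{1/\gamma-1}\one$.
Fix $\kappa=\kappa(s,\gamma)\geq1$ so large that $\Gamma$ has Lipschitz constant at most $1/2$.
By the contraction principle, $\Gamma$ has a fixed point $U_*$, the iterates $\Gamma^nU$ converge to $U_*$ for every $U\in X^{a+1}$, and $\|U_*\|_{a+1}\leq2\|\Gamma0\|_{a+1}$.
By \eqref{eq:S} and \eqref{eq:equiv},
\begin{equation}\label{eq:fixed}
\|U_*\|_{a+1}\lesssim\|v_0\|_{\cB^{\gamma+s}(\R^d)}+\|f\|_{\cB^{a,s}(T)} .
\end{equation}

\medskip
\noindent\textbf{Step 2. Existence and the estimate.}
The function $V:=\e^{\lambda T}h(\lambda(T-t))\,U_*$ equals $\e^{\lambda t}U_*$ for $t\leq T$.
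Hence $v:=V|_{D_T}$ solves \eqref{eq:pde}, by \eqref{eq:iff}.
From \eqref{eq:equiv} and Lemma~\ref{lem:mult}(ii), with $\phi(t)=h(-t)$ and $t_0=T$, we get
\[
\|v\|_{\cB^{1+a,\gamma+s}(T)}
\leq3\lambda^{1+a}\|V\|_{a+1}
\lesssim\lambda^{1+a}\e^{\lambda T}\|U_*\|_{a+1}.
\]
Together with \eqref{eq:fixed}, this is \eqref{eq:main}.

\medskip
\noindent\textbf{Step 3. Uniqueness.}
Let $v'\in\cB^{1+a,\gamma+s}(T)$ be any solution, and let $V'\in X^{a+1}$ extend it.
By Lemma~\ref{lem:mult}(ii), $U:=h(\lambda t)V'$ is an extension of $\e^{-\lambda t}v'$ in $X^{a+1}$.
By \eqref{eq:iff}, $\Gamma$ maps every such extension to another one.
Therefore $\Gamma^nU=\e^{-\lambda t}v'$ on $D_T$ for all $n$.
Since $\Gamma^nU\to U_*$ in $X^{a+1}$, and hence uniformly, we conclude that $v'=\e^{\lambda t}U_*=v$ on $D_T$.
Linearity of $(v_0,f)\mapsto v$ follows from uniqueness.
\end{proof}

\end{document}
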